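\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\affS}{\widetilde{\mathfrak{S}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tl}{\lhd}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rev}{Rev}

\title[Short proofs for affine higher Bruhat orders]{Short proofs for commutation classes and higher Bruhat orders of affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

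\begin{document}

\begin{abstract}
Billey, Chau, and Liu attached higher Bruhat orders to every affine permutation $w$. They proved that the second of these is a ranked poset of consistent sets with a least and a greatest element, which settles a conjecture of Elias on commutation classes of reduced words. For $w\in\Sym_n$ they proved the same at every level. We give a short, self-contained proof of both theorems. It rests on one criterion: a set is consistent exactly when each of its contractions is closed under following certain edges of its own graph.
\end{abstract}

\maketitle

\section{Introduction}

The higher Bruhat orders $\B(n,k)$ of Manin and Schechtman \cite{MS} are a sequence of posets beginning with the weak order on $\Sym_n$. The second term orders the commutation classes of reduced words for the longest permutation by braid moves. Ziegler \cite{Zi} identified the elements of every $\B(n,k)$ with consistent families of $(k+1)$-sets.

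Motivated by work of Elias \cite{El}, Hothem \cite{Ho} extended the theory to the weak order intervals $[\id,w]$ of $\Sym_n$, and the two asked for an extension to the affine symmetric group $\affS_n$. For $w\in\affS_n$, let $\cG(w)$ be the graph on commutation classes of reduced words for $w$ whose arrows are the braid moves $s_is_{i+1}s_i\to s_{i+1}s_is_{i+1}$.

\begin{conjecture}[Elias; see \cite{BCL1}]\label{conj}
Every $\cG(w)$ has exactly one source, exactly one sink, and no directed cycle.
\end{conjecture}

Billey, Chau, and Liu \cite{BCL1,BCL2} defined the $k$-inversions $\Inv_k(w)$, the admissible orders $\A_w(n,k)$, the higher Bruhat orders $\B_w(n,k)$, and the posets of consistent sets $\C_w(n,k)$, all of which are recalled below. Their two main results are as follows. The first implies Conjecture~\ref{conj}.

\begin{theorem}[{\cite[Theorem 1.3]{BCL1}}]\label{thm:affine}
Let $n\geq1$ and $w\in\affS_n$.
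\begin{enumerate}[label=(\alph*)]
\item The set $\A_w(n,2)$ is naturally in bijection with the maximal chains of $\C_w(n,2)$, with the reduced words for $w$, and with the reflection orders for $w$.
\item Taking reversal sets gives an isomorphism $\B_w(n,2)\cong\C_w(n,3)$. This poset is ranked, with least element $\emptyset$ and greatest element $\Inv_3(w)$.
\item Its directed Hasse diagram is isomorphic to $\cG(w)$, and the underlying undirected graph has diameter $|\Inv_3(w)|$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{BCL1}}]\label{thm:finite}
Let $k,n\geq1$ and $w\in\Sym_n$.
\begin{enumerate}[label=(\alph*)]
\item Taking reversal sets gives an isomorphism $\B_w(n,k)\cong\C_w(n,k+1)$.
\item This poset is ranked, with least element $\emptyset$ and greatest element $\Inv_{k+1}(w)$.
\item Its maximal chains are naturally in bijection with $\A_w(n,k+1)$.
\end{enumerate}
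\end{theorem}

The proofs outlined in \cite{BCL1} and given in \cite{BCL2} attach a directed graph $G_R$ to a consistent set $R$. They show that it is acyclic by decomposing it in an induction on $n$ and $k$. They find the least and greatest elements using an auxiliary consistent set one level higher. Further arguments treat the maximal chains and the affine case.

We keep the graph $G_R$ and derive its properties from one reformulation of consistency, Lemma~\ref{lem:key}. It shows that a directed walk which drops its largest entry never regains it, and this excludes cycles in both the finite and the affine case. It also lets us name an element that can be removed from $R$. Beyond the definitions, we use only textbook facts about the weak order and linear extensions.

The closest earlier arguments concern the longest element of $\Sym_n$. There, deleting and contracting the largest entry is a classical method, used by Ziegler \cite{Zi} and by Felsner and Weil \cite{FW}. Chau \cite{Ch} describes a consistent set by its deletion together with its contraction, which is an upper order ideal in the poset of the deletion. Lemma~\ref{lem:key} extends that description to arbitrary $w$ and imposes it at every entry at once, so it makes sense on $\Z$, where no entry is largest. Lemma~\ref{lem:acyclic} adapts the acyclicity argument of \cite{FW}. For $w\in\Sym_n$, Conjecture~\ref{conj} also follows from \cite{Ho}, Zhu \cite{Zh} proves it directly with a case analysis in $\Sym_4$, and the diameter formula is due to Gutierres, Mamede, and Santos \cite{GMS}.

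Section~\ref{sec:prelim} fixes notation. We prove Theorem~\ref{thm:finite} in Section~\ref{sec:finite} and Theorem~\ref{thm:affine} in Section~\ref{sec:affine}.

\section{Preliminaries}\label{sec:prelim}

The group $\affS_n$ consists of the bijections $w:\Z\to\Z$ with $w(x+n)=w(x)+n$ and $w(1)+\dots+w(n)=\binom{n+1}{2}$. Those preserving $[n]=\{1,\dots,n\}$ form $\Sym_n$. For $n\geq2$ and $i\in\Z/n\Z$, the generator $s_i$ exchanges $i+tn$ and $i+1+tn$ for all $t$. A \emph{translation} always means a translation by a multiple of $n$.

We write $x\tl y$, and say that $x$ and $y$ are \emph{inverted}, if $x<y$ and $w^{-1}(x)>w^{-1}(y)$. This relation is transitive and invariant under translation. Congruent integers are never inverted. Since $w^{-1}(x)-x$ is bounded, each integer is inverted with only finitely many others. After an increasing relabeling, the restriction of $\tl$ to a finite set $E$ is the corresponding relation of a finite permutation, the \emph{pattern} of $w$ on $E$.

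Let $\Inv(w)$ be the set of inverted pairs up to translation. We use the following facts from \cite[Sections 3.1 and 8.3]{BB}. The weak order is inclusion of inversion sets, and it is graded by their size. Its covers have the form $u<us_i$, where the new inversion is $(u(i),u(i+1))$. Its maximal chains from $\id$ to $w$ correspond to the reduced words for $w$. Listing the new inversions along such a chain gives the \emph{reflection order} of the word. A \emph{commutation} in a reduced word exchanges adjacent letters $i,j$ with $j\not\equiv i\pm1\pmod n$. Braid moves exist only for $n\geq3$.

All tuples are increasing, and we identify them with sets. For $Z=[z_1,\dots,z_{k+1}]$, let $Z_i$ be $Z$ with $z_i$ deleted. The \emph{packet} of $Z$ is $P(Z)=\{Z_1,\dots,Z_{k+1}\}$. Its \emph{lex} order is $(Z_{k+1},\dots,Z_1)$, and its \emph{antilex} order is the reverse. We write $Xm$ for $X$ followed by a larger entry $m$.

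A \emph{$k$-inversion} is a $k$-tuple whose entries are pairwise inverted. A \emph{quasi-inversion} is a tuple $Z$ with exactly one pair that is not inverted. By transitivity, this pair has the form $(z_i,z_{i+1})$, and we call it the \emph{gap} of $Z$. If two $k$-inversions share exactly $k-1$ entries, then their union is an inversion or a quasi-inversion, since all but one of its pairs lie in one of the two.

A \emph{linear extension} of a finite directed graph is a total order on its vertices in which every edge points forward. One exists exactly when the graph is acyclic. Any two are connected, through linear extensions, by swaps of adjacent vertices.

\section{Higher Bruhat orders for permutations in $\Sym_n$}\label{sec:finite}

In this section $w\in\Sym_n$ and $k\geq1$, all entries lie in $[n]$, and $\Inv_k(w)$ is the set of $k$-inversions. We first recall the definitions of \cite{BCL1}.

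\begin{definition}\label{def:main}
A quasi-inversion $Z$ of size $k+1$ with gap $(z_i,z_{i+1})$ \emph{imposes} the relation $Z_i<Z_{i+1}$ if $k-i$ is odd, and $Z_{i+1}<Z_i$ if $k-i$ is even. These relations generate the \emph{permanent poset} $\cP_w(n,k)$ on $\Inv_k(w)$.
\begin{enumerate}[label=(\alph*)]
\item A total order $\rho$ on $\Inv_k(w)$ is \emph{admissible} if it extends $\cP_w(n,k)$ and is lex or antilex on $P(Z)$ for each $Z\in\Inv_{k+1}(w)$. Its \emph{reversal set} $\Rev(\rho)$ consists of the $Z$ for which it is antilex. The admissible orders form $\A_w(n,k)$.
\item Two $k$-inversions \emph{commute} if they are incomparable in $\cP_w(n,k)$ and lie in no common packet. A \emph{commutation} swaps adjacent commuting elements. A \emph{flip} reverses a packet $P(Z)$, with $Z\in\Inv_{k+1}(w)$, that occurs consecutively in lex order. The elements of $\B_w(n,k)$ are the commutation classes of admissible orders, and its order is generated by flips.
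\item A set $U\subseteq\Inv_k(w)$ is \emph{consistent} if it is a lower order ideal of $\cP_w(n,k)$ and satisfies the \emph{packet condition}: for each $Z\in\Inv_{k+1}(w)$, the set $\{i:Z_i\in U\}$ is an initial or final segment of $[k+1]$, possibly empty. The consistent sets form $\C_w(n,k)$, whose order is generated by adding one element at a time.
\end{enumerate}
\end{definition}

We do not assume that $\cP_w(n,k)$ is antisymmetric; this follows from Lemma~\ref{lem:acyclic}. In this section, we need only two consequences of the parity rule.
\begin{enumerate}[label=(P\arabic*)]
\item A quasi-inversion $Lyz$ whose gap is its last pair $(y,z)$ imposes $Ly<Lz$.
\item If $Z$ imposes $X<Y$ and $Zm$ is also a quasi-inversion, then $Zm$ imposes $Ym<Xm$.
\end{enumerate}

For any $R\subseteq\Inv_{k+1}(w)$, the graph $G_R$ on $\Inv_k(w)$ has an edge $X\to Y$ for each imposed relation $X<Y$. For each $Z\in\Inv_{k+1}(w)$, it also contains the path
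\[
Z_1\to Z_2\to\dots\to Z_{k+1}\ \text{ if }Z\in R,\qquad
Z_{k+1}\to\dots\to Z_2\to Z_1\ \text{ if }Z\notin R.
\]
Each edge changes one coordinate, and the union of its endpoints is the tuple $Z$ that produced it. By construction,
\begin{equation}\label{eq:ext}
\rho\text{ is admissible and }\Rev(\rho)=R\iff\rho\text{ is a linear extension of }G_R.
\end{equation}
Define the \emph{contraction} $R/m=\{X:Xm\in R\}$. An edge is \emph{below $m$} if all entries of its endpoints are less than $m$.

\begin{lemma}\label{lem:key}
A set $R\subseteq\Inv_{k+1}(w)$ is consistent if and only if, for every $m$,
\begin{equation}\tag{$*$}
\text{every edge of $G_R$ below $m$ that starts in $R/m$ also ends in $R/m$.}
\end{equation}
\end{lemma}

\begin{proof}
Condition $(*)$ concerns only the edges $X\to Y$ below $m$ for which $Xm$ is an inversion. For such an edge, put $Z=X\cup Y$ and $V=Zm$. Then $V_{k+2}=Z$, and $V_i=Z_im$ for $i\leq k+1$. There are three cases.

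\emph{Case 1: $V$ is an inversion.} The edges giving this $V$ form the path on $P(Z)$. It runs toward larger indices if $V_{k+2}\in R$, and toward smaller ones otherwise. So $(*)$ for these edges says that $\{i:V_i\in R\}$ is a final segment if it contains $k+2$, and an initial segment if it does not. This is the packet condition for $V$.

\emph{Case 2: $Z$ is a quasi-inversion.} Here $Ym$ is an inversion. This is clear if $X$ and $Y$ have the same last entry. Otherwise, by (P1), their last entries satisfy $x<y<m$ and $w^{-1}(y)>w^{-1}(x)>w^{-1}(m)$. Hence $V$ is a quasi-inversion whose gap is not its last pair. By (P2) it imposes $Ym<Xm$, and $(*)$ says that $R$ is closed downward under this relation.

\emph{Case 3: $Z$ is an inversion and $V$ is not.} Then $z_{k+1}$ and $m$ are not inverted, so $X=Z_{k+1}$ and $Y=Z_k$. Thus $V$ is a quasi-inversion whose gap is its last pair, and by (P1) it imposes $Z<Xm$. The edge $X\to Y$ is present exactly when $Z\notin R$. Since $Ym$ is not an inversion, $(*)$ says that $Xm\notin R$ in that event. Again, this says that $R$ is closed downward under the relation imposed by $V$.

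Conversely, let $V$ be any inversion or quasi-inversion of size $k+2$. Taking $m$ to be its last entry shows that the condition it places on $R$ appears in one of the three cases.
\end{proof}

\begin{example}
Take $w=(6,4,5,2,3,1)$ and $k=3$, as in \cite{BCL1}. For every $R$, the edges below $6$ are $134\to135\to125$ and $134\to124\to125$. The consistent set $R=\{1256,1356\}$ has $R/6=\{125,135\}$, which none of these edges leaves. The set $\{1356\}$ is not consistent, because $135\to125$ leaves its contraction.
\end{example}

\begin{lemma}\label{lem:rev}
The reversal set $R$ of an admissible order $\rho$ is consistent.
\end{lemma}

\begin{proof}
Let $X\to Y$ be an edge below $m$ with $X\in R/m$, and put $L=X\cap Y$. Since $P(Xm)$ is in antilex order, $Lm$ precedes $X$ in $\rho$, and $X$ precedes $Y$ by \eqref{eq:ext}. The union of $Lm$ and $Y$ is $Ym$. If it were a quasi-inversion, its gap would contain $m$, and (P1) would force $Y$ to precede $Lm$. So $Ym$ is an inversion. Its packet does not begin with $Y$, so it is in antilex order, and $Y\in R/m$. Now apply Lemma~\ref{lem:key}.
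\end{proof}

\begin{lemma}\label{lem:walk}
Let $R$ be consistent, and let $X^0\to X^1\to\cdots$ be a walk in $G_R$ with all entries at most $m$. If $m\in X^0$ and $m\notin X^1$, then $X^j\in R/m$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Consider an edge joining a vertex $X$ with entries less than $m$ to a vertex ending in $m$. It is produced by $Xm$. By (P1) and the definition of $G_R$, it points toward $X$ if and only if $Xm\in R$. Hence $X^1\in R/m$. For the same reason, if $X^j\in R/m$, then $X^{j+1}$ does not end in $m$. The edge $X^j\to X^{j+1}$ is then below $m$, so $X^{j+1}\in R/m$ by $(*)$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $R\subseteq\Inv_{k+1}(w)$ is consistent, then $G_R$ is acyclic.
\end{lemma}

\begin{proof}
We induct on $k$. Suppose there is a cycle, and let $m$ be its largest entry. By Lemma~\ref{lem:walk}, every vertex of the cycle contains $m$. This is impossible when $k=1$.

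For $k\geq2$, let $v$ be the pattern of $w$ on $\{x:x\tl m\}$, and put $R'=\{X\in\Inv_k(v):Xm\notin R\}$. The packet condition for $R'$ at $Z$ follows from the one for $R$ at $Zm$, and $R'$ is a lower order ideal by (P2). Moreover, $X\to Y$ is an edge of $G_{R'}$ exactly when $Ym\to Xm$ is an edge of $G_R$. This holds for packet edges by the definition of $R'$, and for the other edges by (P2). Deleting $m$ and reading the cycle backward gives a cycle in $G_{R'}$, contrary to the inductive hypothesis.
\end{proof}

\begin{theorem}\label{thm:iso}
The map $\Rev$ induces a poset isomorphism $\B_w(n,k)\to\C_w(n,k+1)$. Two classes are related by a flip exactly when their reversal sets differ by one element.
\end{theorem}

\begin{proof}
By \eqref{eq:ext} and Lemmas~\ref{lem:rev} and~\ref{lem:acyclic}, the reversal sets are exactly the consistent sets $R$, and the orders with reversal set $R$ are the linear extensions of $G_R$. These form one commutation class. Indeed, commuting elements are not joined by an edge, so commutations preserve linear extensions. Elements that do not commute are joined by a directed path, so every adjacent swap between linear extensions is a commutation.

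The only edges with both ends in a packet $P(Z)$, for $Z\in\Inv_{k+1}(w)$, are those of its path. Hence a flip at $Z$ turns a linear extension of $G_R$ into one of $G_{R\cup\{Z\}}$.

Conversely, suppose $R$ and $R\cup\{Z\}$ are consistent, with $Z\notin R$. Suppose a directed path in $G_R$ leaves $P(Z)$ and returns to it, with all interior vertices outside $P(Z)$. This path also lies in $G_{R\cup\{Z\}}$. The two graphs traverse $P(Z)$ in opposite directions, so one of them has a cycle, contradicting Lemma~\ref{lem:acyclic}. Therefore shrinking $P(Z)$ to a single vertex leaves $G_R$ acyclic. This gives a linear extension of $G_R$ in which $P(Z)$ is consecutive and can be flipped.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $R\subseteq\Inv_{k+1}(w)$ be consistent. If $R\neq\emptyset$, then some element can be removed from $R$ so that it stays consistent. If $R\neq\Inv_{k+1}(w)$, then some element can be added.
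\end{lemma}

\begin{proof}
Fix a linear extension $\rho$ of $G_R$. Among all $Z=Ym$ in $R$, choose $Y$ as early as possible in $\rho$, and then choose $m$ as large as possible. We check $(*)$ for $R'=R\setminus\{Z\}$ at an arbitrary $m'$.

The graph $G_{R'}$ is obtained from $G_R$ by reversing the path $Z_1\to\dots\to Z_{k+1}=Y$. If $m'\leq m$, no edge of this path is below $m'$. If $m'>m$, the path avoids $R/m'$, since otherwise $(*)$ would give $Y\in R/m'$, contrary to the choice of $m$. So the two graphs have the same edges below $m'$ starting in $R/m'$. These edges end in $R/m'$ by $(*)$, and none ends at $Y$ because $Y$ was chosen earliest. As $R'/m'$ is $R/m'$ with at most $Y$ removed, $(*)$ holds for $R'$.

The second claim follows by symmetry. Put $c(x)=n+1-x$, $\theta=cw^{-1}$, and $w^*=cw^{-1}c$, so that $(w^*)^{-1}\theta=c$. Then $\theta$ sends the inverted pairs of $w$ to those of $w^*$, keeping their order, and it reverses the order of every other pair. It therefore preserves inversions and the indexing of their packets. It exchanges the two entries of a gap, so it reverses every imposed relation. Hence $R\mapsto\theta(\Inv_{k+1}(w)\setminus R)$ is an inclusion-reversing bijection from the consistent sets for $w$ to those for $w^*$.
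\end{proof}

\begin{lemma}\label{lem:initial}
A total order on $\Inv_k(w)$ is admissible if and only if all of its initial segments are consistent.
\end{lemma}

\begin{proof}
The order extends $\cP_w(n,k)$ exactly when its initial segments are lower order ideals. Its initial segments satisfy the packet condition at $Z$ exactly when it starts $P(Z)$ at one end and proceeds from that end, that is, when it is lex or antilex on $P(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Part (a) is Theorem~\ref{thm:iso}. The poset $\C_w(n,k+1)$ is ranked by cardinality. By Lemma~\ref{lem:remove}, each of its elements lies on a chain of single steps from $\emptyset$ to $\Inv_{k+1}(w)$, which proves (b). A maximal chain is therefore the list of initial segments of a total order on $\Inv_{k+1}(w)$, and (c) follows from Lemma~\ref{lem:initial}.
\end{proof}

\section{Higher Bruhat orders for permutations in $\affS_n$}\label{sec:affine}

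Now let $w\in\affS_n$, and let entries range over $\Z$. We assume $n\geq2$, since $\affS_1$ is trivial. For $k\geq2$, the finite set $\Inv_k(w)$ consists of the $k$-inversions up to translation. We identify its subsets with translation-invariant sets of tuples.

Definition~\ref{def:main} changes in one respect. In \cite{BCL1}, the permanent poset is generated by the relations imposed by quasi-inversions with distinct residues modulo $n$, together with \emph{congruence relations}. For $k=2,3$, the nontrivial congruence relations are
\begin{equation}\label{eq:cong}
[x,y]<[x,y+n],\qquad [x,y,z]<[x,y,z+n],\qquad [x,y+n,z+n]<[x,y,z],
\end{equation}
whenever both sides are inversions. These need no separate treatment if we allow repeated residues.

\begin{lemma}\label{lem:cong}
For $k=2,3$, the relations imposed by all quasi-inversions of size $k+1$ in $\Z$ generate $\cP_w(n,k)$.
\end{lemma}

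\begin{proof}
Up to translation, the relations \eqref{eq:cong} are imposed by $[x,y,y+n]$, $[x,y,z,z+n]$, and $[x-n,x,y,z]$, respectively.

Conversely, a quasi-inversion with a repeated residue has a gap $(a,a+tn)$. Each $a+sn$ with $0\leq s\leq t$ is inverted with all entries outside the gap, so the imposed relation is a composite of relations with $t=1$. Two shapes with $t=1$ remain to be checked. The tuple $[x-n,x,y]$ imposes $[x,y]<[x-n,y]$, which is the first relation in \eqref{eq:cong}. The tuple $[x,y,y+n,z]$ imposes $[x,y+n,z]<[x,y,z]$, which follows from \eqref{eq:cong} by passing through the inversion $[x,y+n,z+n]$.
\end{proof}

From now on $k=2$. For $R\subseteq\Inv_3(w)$, let $\widetilde G_R$ be the graph on inverted pairs of integers defined as in Section~\ref{sec:finite}, and let $G_R$ be its quotient by translation. By Lemma~\ref{lem:cong}, statement \eqref{eq:ext} still holds, and consistency of $R$ is given by the same conditions on tuples as before. The proofs of Lemmas~\ref{lem:key}, \ref{lem:rev}, \ref{lem:walk}, and~\ref{lem:initial} do not use finiteness of the set of entries. They apply as written, with edges taken in $\widetilde G_R$ and with $\rho$ comparing tuples through their classes.

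We also use a reflection. Put $c(x)=n+1-x$ and $\bar w=cwc$. Let $\bar X$ be the image of a tuple $X$ under $c$, listed in increasing order. This map sends the inversions and quasi-inversions of $w$ to those of $\bar w$, and it reverses the numbering of coordinates. It therefore exchanges lex and antilex order. By the parity rule, it preserves the imposed relations between pairs and reverses those between triples. Consequently
\begin{equation}\label{eq:mirror}
R\longmapsto\bar R=\{\bar Z:Z\in\Inv_3(w)\setminus R\}
\end{equation}
is an inclusion-reversing bijection between the consistent sets for $w$ and for $\bar w$, and $X\mapsto\bar X$ is an isomorphism $\widetilde G_R\to\widetilde G_{\bar R}$.

\begin{lemma}\label{lem:affacyclic}
If $R\subseteq\Inv_3(w)$ is consistent, then $G_R$ is acyclic.
\end{lemma}

\begin{proof}
A cycle of length $p$ lifts to an infinite walk $X^0\to X^1\to\cdots$ in $\widetilde G_R$ with $X^{j+p}=X^j+tn$ for some fixed $t$. The reflection changes the sign of $t$, so we may assume $t\leq0$.

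If $t=0$, the walk is closed and has a finite set $E$ of entries. Restricting $R$ to $E$ gives a consistent set for the pattern of $w$ on $E$, and the closed walk contradicts Lemma~\ref{lem:acyclic}.

If $t<0$, the walk has a largest entry $m$ and a last vertex containing $m$. By Lemma~\ref{lem:walk}, the infinitely many vertices after that one all lie in $R/m$. But $R/m$ is finite, because only finitely many integers are inverted with $m$.
\end{proof}

\begin{lemma}\label{lem:transfer}
For $k=2$, Theorem~\ref{thm:iso} and Lemma~\ref{lem:remove} hold for all $w\in\affS_n$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:affacyclic} in place of Lemma~\ref{lem:acyclic}. For Theorem~\ref{thm:iso}, we need only check that the quotient creates no extra edges inside $P(Z)$ for $Z\in\Inv_3(w)$. The entries of $Z$ have distinct residues, so two members of $P(Z)$ have exactly one residue in common. If translates of these two members share an entry, their union is therefore a translate of $Z$, as required.

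For Lemma~\ref{lem:remove}, choose the class of $Y$ earliest in $\rho$, fix a representative, and take the largest of the finitely many $m$ with $Ym\in R$. Every translate $(Y+tn,m+tn)$ has the same two extremal properties. Removing the class of $Ym$ reverses all translates of its path and deletes only translates of $Y$ from the contractions. The earlier argument applies to each translate. It shows that the edges below $m'$ starting in $R/m'$ are unchanged and that none ends at a translate of $Y$, so $(*)$ still holds. The claim about adding an element follows from \eqref{eq:mirror}.
\end{proof}

It remains to translate these results into reduced words. The next lemma is a form of the known characterization of inversion sets (see \cite{Dy}); we include a proof.

\begin{lemma}\label{lem:invsets}
The consistent subsets of $\Inv_2(w)$ are the sets $\Inv(u)$ with $u\leq w$.
\end{lemma}

\begin{proof}
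Let $U\subseteq\Inv_2(w)$. For $x<y$, put $y\prec x$ if $[x,y]\in U$, and $x\prec y$ otherwise. This relation is cyclic on $x<y<z$ exactly when $U\cap P([x,y,z])$ is $\{[x,z]\}$ or $\{[x,y],[y,z]\}$. Either case forces $x\tl z$, so $[x,y,z]$ is an inversion or a quasi-inversion. For these triples, the two cases are precisely what consistency forbids. Hence $U$ is consistent if and only if $\prec$ is a total order.

If $U=\Inv(u)$, then $\prec$ is the total order given by comparing values of $u^{-1}$. Conversely, suppose $\prec$ is total, and define
\[
f(x)=x+\#\{y>x:y\prec x\}-\#\{y<x:x\prec y\}.
\]
For all sufficiently negative $N$, we have $f(x)=N+\#\{y>N:y\preceq x\}$. So $x\prec y$ implies $f(x)<f(y)$. Since $f$ is injective and $f(x+n)=f(x)+n$, it is bijective. Each class in $U$ contributes $1-1=0$ to $\sum_{x\in[n]}(f(x)-x)$. Thus $u=f^{-1}$ is an affine permutation with $\Inv(u)=U$.
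\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Lemma~\ref{lem:invsets}, $\C_w(n,2)\cong[\id,w]$, so its maximal chains correspond to the reduced words for $w$. Recording the inversions added along a chain gives the reflection order of the word. By Lemma~\ref{lem:initial}, the orders so obtained are exactly the admissible ones. This proves (a). Part (b) follows from Lemma~\ref{lem:transfer}, just as in the proof of Theorem~\ref{thm:finite}.

For (c), let adjacent letters $i,j$ of a reduced word contribute the inversions $X,Y$. If $j\not\equiv i\pm1$, then $X$ and $Y$ have no residue in common, and exchanging the letters exchanges $X$ and $Y$. Both orders are admissible, so $X$ and $Y$ commute. If $j\equiv i\pm1$, then suitable representatives of $X$ and $Y$ share an entry. Their union is an inversion or a quasi-inversion, so they do not commute. The two notions of commutation therefore agree.

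A factor $i(i+1)i$ acts on entries $x<y<z$ in positions $i,i+1,i+2$ and contributes $[x,y],[x,z],[y,z]$. The factor $(i+1)i(i+1)$ contributes the same pairs in reverse order. So a directed braid move is a flip. Conversely, suppose $[x,y],[x,z],[y,z]$ are consecutive in a reflection order, and the first is created at positions $i,i+1$. Then $x$ moves to position $i+1$, so $z$ is in position $i+2$, and the three letters are $i(i+1)i$. So every flip is a directed braid move. By Lemma~\ref{lem:transfer}, $\cG(w)$ is the Hasse diagram of $\C_w(n,3)$.

Finally, put $N=|\Inv_3(w)|$. Each edge changes the size of the reversal set by one, so the least and greatest elements are at distance $N$. Any $R$ and $R'$ are joined through the least element by a walk of length $|R|+|R'|$, and through the greatest by a walk of length $2N-|R|-|R'|$. One of these lengths is at most $N$, so the diameter is $N$.
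\end{proof}

Part (b) and Lemma~\ref{lem:initial} also give the bijection between the maximal chains of $\B_w(n,2)$ and $\A_w(n,3)$ stated in \cite{BCL2}. We do not prove the conjecture of \cite{BCL1} that Theorem~\ref{thm:finite} holds for all affine $w$ and all $k$. Our argument uses Lemma~\ref{lem:cong}, which is special to small $k$, and a reflection that preserves the imposed relations only for even $k$.

\begin{thebibliography}{99}

\bibitem{BCL1} S. Billey, H. Chau, and K. Liu, \emph{Commutation classes of reduced words and higher Bruhat orders for affine permutations}, extended abstract, arXiv:2604.24573 (2026).

\bibitem{BCL2} S. Billey, H. Chau, and K. Liu, \emph{Affine higher Bruhat orders}, arXiv:2610.31795 (2026).

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Ch} H. Chau, \emph{On enumerating higher Bruhat orders through deletion and contraction}, arXiv:2412.10532 (2024).

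\bibitem{Dy} M. Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math. 71 (2019).

\bibitem{El} B. Elias, \emph{A diamond lemma for Hecke-type algebras}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{FW} S. Felsner and H. Weil, \emph{Sweeps, arrangements and signotopes}, Discrete Appl. Math. 109 (2001), 67--94.

\bibitem{GMS} G. Gutierres, R. Mamede, and J. L. Santos, \emph{Diameter of the commutation classes graph of a permutation}, European J. Combin. 103 (2022).

\bibitem{Ho} D. Hothem, \emph{Extending higher Bruhat orders to non-longest words in $S_n$}, arXiv:2105.15181 (2021).

\bibitem{MS} Yu. I. Manin and V. V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. 17 (1989), 289--308.

\bibitem{Zh} J. Zhu, \emph{The conflated expression graph for an arbitrary permutation}, arXiv:2606.00961 (2026).

\bibitem{Zi} G. M. Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology 32 (1993), 259--279.

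\end{thebibliography}

\end{document}
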